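\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,bm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Pb}{\mathbb P}
\newcommand{\ext}{{\textstyle\bigwedge^k}}
\newcommand{\Der}{\mathsf D^k}
\newcommand{\Stab}{\operatorname{Stab}}
\newcommand{\Sh}{\mathsf T}
\newcommand{\tp}{\tilde{\bm p}}
\newcommand{\qetr}{\hfill$\triangle$}

\begin{document}

\title[A short proof of the Satake correspondence for qDE and qKZ]
{A short proof of the Satake correspondence for the equivariant qDE and qKZ
equations of Grassmannians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cotti and Varchenko proved that the joint system of equivariant quantum
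differential equations (qDE) and qKZ difference equations of the Grassmannian
$G(k,n)$ is gauge equivalent to the $k$-th exterior power of the system of
$\Pb^{n-1}$. We give a short proof of their theorem. Each qKZ operator is a
product of $n-1$ unipotent operators and one cyclic shift. Up to a scalar and
the sign of one parameter, each of these factors is the exterior power of the
corresponding factor for $\Pb^{n-1}$, as one sees on a single wedge monomial.
\end{abstract}

\maketitle

\noindent{\small{\it Key words:} Grassmannian, quantum differential equations,
qKZ equations, Satake correspondence, exterior power}

\noindent{\small{\it 2020 Mathematics Subject Classification:} 14N35, 14M15}

\tableofcontents

\section{Introduction}

\noindent 1.1.\ {\bf Equivariant qDE and qKZ equations.}
Let $T=(\C^*)^n$ act on the Grassmannian $G(k,n)$ of $k$-planes in $\C^n$, with
equivariant parameters $\bm z=(z_1,\dots,z_n)$. Quantum multiplication by the
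first Chern classes of the tautological and quotient bundles defines two
differential equations in variables $\bm p=(p_1,p_2)$, the equivariant qDE.
V.\,Tarasov and A.\,Varchenko \cite{TV23} supplemented them with $n$ difference
equations in $\bm z$, the qKZ equations. These have a fixed step $\kappa\in\C^*$,
and their coefficients are products of five-vertex $R$-matrices. The unknown of
the joint system is a section of the bundle $H_{k,n}$ whose fibers are the
specializations of $H^\bullet_T(G(k,n),\C)$.

\vskip2mm
\noindent 1.2.\ {\bf Previous results.}
The Satake identification is an isomorphism
$\vartheta\colon\ext H_{1,n}\to H_{k,n}$. Its compatibility with multiplication
by divisor classes is well known in the classical, equivariant and quantum
settings, see \cite{GS07,GM11,AN20}. G.\,Cotti and A.\,Varchenko \cite{CV25}
discovered that it is also compatible with the qKZ operators. This gave the
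first and principal theorem of their paper, the gauge equivalence of the two
joint systems. Their two subsequent results, on Gamma classes and on Stokes
bases, build on this theorem. We do not reprove those two results.

The hard part of the proof in \cite{CV25} concerns the qKZ operators. A single
$R$-matrix is not the exterior power of its restriction to the first weight
space, because it permutes tensor factors and so produces signs on wedge
monomials. In \cite[Section 3.3]{CV25}, two strings of $R$-matrices are therefore
applied to a monomial, and the signs are followed through the resulting nested
sums.

\vskip2mm
\noindent 1.3.\ {\bf Main result.}
Put
\begin{equation}\label{notation}
\tp=\bigl((-1)^{k-1}p_1,\,p_2\bigr),\qquad Z=z_1+\dots+z_n,\qquad
G=p_2^{(1-k)Z/\kappa}.
\end{equation}
We give a new proof of the theorem of Cotti and Varchenko, stated precisely as
Theorem \ref{main}:

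\vskip1.5mm
{\it A section $f$ of $\ext H_{1,n}$ solves the $k$-th exterior power of the
joint system of $\Pb^{n-1}$, with coefficients taken at $\tp$, if and only if
$G\cdot\vartheta f$ solves the joint system of $G(k,n)$.}

\vskip1.5mm
The difference equations are handled in two steps.
\begin{enumerate}
\item We collect the permutations contained in the $R$-matrices into one cyclic
shift. Every remaining factor has the form $1+uQ$, where $Q$ replaces an index by
the next one (Lemma \ref{factor}).
\item Replacing an index by the next one does not disturb the order of a wedge
monomial. The cyclic shift moves at most one index past the other $k-1$
(Lemma \ref{signs}).
\end{enumerate}
Since $\ext$ is multiplicative, the product never has to be expanded. The cyclic
shift alone accounts for the sign in $\tp$ and for the factor $p_2^{1-k}$ that
$G$ acquires under a shift of $\bm z$.

For the differential equations we use the usual argument, as \cite{CV25} does.
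It needs the equivariant quantum Pieri rule of L.\,Mihalcea \cite{Mih06}, which
is our only input from Gromov--Witten theory. No result of \cite{CV25} is used.

\vskip2mm
\noindent 1.4.\ {\bf Relations with other work.}
Both steps have precedents. Writing a qKZ operator along a reduced word for a
translation in the extended affine Weyl group is a standard device, see
I.\,Cherednik \cite{Che92}. V.\,Gorbounov and C.\,Korff \cite{GK14} used
five-vertex braid matrices to let the affine symmetric group act on the
equivariant quantum cohomology of $G(k,n)$. The cyclic shift with the sign
$(-1)^{k-1}$ is familiar from total positivity, see for instance \cite{Kar18}.

The closest work is that of C.\,Korff and M.\,Vasilev \cite{KV26}. They let the
extended affine Weyl group act on the equivariant quantum cohomology of
$\Pb^{n-1}$, with the finite simple reflections given by elementary unipotent
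matrices. They carry this action to exterior powers in order to compute
Gromov--Witten invariants. Thus Lemma \ref{signs} should not be regarded as new.
Our contribution is the observation that, together with Lemma \ref{factor}, it
replaces the whole qKZ computation of \cite{CV25}.

\vskip2mm
\noindent 1.5.\ {\bf Plan of the paper.}
In Section \ref{sec2} we define the qKZ and dynamical operators and factor the
former. In Section \ref{sec3} we compute their exterior powers. In Section
\ref{sec4} we pass to cohomology and prove the main theorem.

\section{Dynamical and qKZ operators}\label{sec2}

\subsection{Notations}
Throughout, $n\geq2$, $1\leq k\leq n$, $\bm p\in(\C^*)^2$, and a branch of
$\log p_2$ is fixed. Let $v_1,v_2$ be the standard basis of $\C^2$, and let
$e_{ij}$ be the matrix units, so that $e_{ij}v_j=v_i$. Superscripts on an operator
list the factors of $(\C^2)^{\otimes n}$ in which it acts.

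For $I\subseteq\{1,\dots,n\}$, let $v_I\in(\C^2)^{\otimes n}$ be the tensor
product with $v_1$ at the places in $I$ and $v_2$ elsewhere. Let $W_k$ be the span
of the $v_I$ with $|I|=k$. All the operators on $(\C^2)^{\otimes n}$ considered
below preserve each $W_k$. Set
\[
Q_{a,b}=e_{12}^{(a)}e_{21}^{(b)},\qquad a,b=1,\dots,n.
\]
Thus $Q_{a,b}$ replaces the element $b$ of $I$ by $a$. It annihilates $v_I$ if
$b\notin I$, or if $a\in I\setminus\{b\}$. On $W_1$, with the basis
$\epsilon_a=v_{\{a\}}$, it is the matrix unit $\epsilon_b\mapsto\epsilon_a$.

\subsection{The qKZ operators}
Let $P$ be the flip of $\C^2\otimes\C^2$, and set
\[
R(u)=P+u\,e_{11}\otimes e_{22},\qquad D=\operatorname{diag}(p_1,p_2).
\]
The {\it qKZ operators} of \cite{TV23,CV25} are, for $a=1,\dots,n$,
\begin{multline}\label{qkzop}
K_a(\bm z;\bm p)=R(z_a-z_{a-1}+\kappa)^{(a,a-1)}\cdots R(z_a-z_1+\kappa)^{(a,1)}\\
\times D^{(a)}\,R(z_a-z_n)^{(a,n)}\cdots R(z_a-z_{a+1})^{(a,a+1)}.
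\end{multline}
Since $PR(u)=1+u\,e_{21}\otimes e_{12}$, we may define
\begin{equation}\label{defB}
B_j(u)=\bigl(PR(u)\bigr)^{(j,j+1)}=1+u\,Q_{j+1,j},\qquad j=1,\dots,n-1.
\end{equation}
Define also the {\it twisted cyclic shift}
\begin{equation}\label{defC}
C(\bm p)\colon w_1\otimes\dots\otimes w_n\mapsto
Dw_n\otimes w_1\otimes\dots\otimes w_{n-1}.
\end{equation}

\begin{lem}\label{factor}
For $a=1,\dots,n$, we have
\begin{multline}\label{word}
K_a(\bm z;\bm p)=B_{a-1}(z_a-z_{a-1}+\kappa)\cdots B_1(z_a-z_1+\kappa)\\
\times C(\bm p)\,B_{n-1}(z_a-z_n)\cdots B_a(z_a-z_{a+1}).
\end{multline}
In particular, $K_a(\bm z;\bm p)$ is invertible.
\end{lem}

\begin{proof}
Let $\pi_j$ be the operator that moves the $a$-th tensor factor to place $j$ and
keeps the other factors in their order. Then $\pi_a=1$ and
$P^{(j,j+1)}\pi_j=\pi_{j+1}$. After $\pi_j$ is applied, place $j+1$ holds the
original factor number $j+1$ if $j\geq a$, and number $j$ if $j<a$. Hence
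\begin{align*}
B_j(u)\,\pi_j&=\pi_{j+1}\,R(u)^{(a,j+1)},&&a\leq j<n,\\
C(\bm p)\,\pi_n&=\pi_1\,D^{(a)},&&\\
B_j(u)\,\pi_j&=\pi_{j+1}\,R(u)^{(a,j)},&&1\leq j<a.
\end{align*}
Append $\pi_a=1$ to the right-hand side of \eqref{word}, and move it to the left
by these rules. Its index runs through $a,\dots,n,1,\dots,a$, so it arrives as
the identity, and it leaves behind the product \eqref{qkzop}. The last claim
holds because $B_j(u)^{-1}=B_j(-u)$ and $C(\bm p)$ is invertible.
\end{proof}

\subsection{The dynamical operators}
For $y\in\C$, set
\begin{equation}\label{dynop}
X_1(\bm z;y)=\sum_{a=1}^nz_aQ_{a,a}+\sum_{a=1}^{n-1}Q_{a,a+1}+y\,Q_{n,1},
\qquad X_2(\bm z;y)=Z-X_1(\bm z;y).
\end{equation}
At $y=p_2/p_1$ these are the {\it dynamical operators} of \cite{TV23,CV25}.

\section{Dynamical and qKZ operators as exterior powers}\label{sec3}

\subsection{The Satake identification}
We identify $\ext W_1$ with $W_k$ by
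\begin{equation}\label{theta}
\epsilon_{i_1}\wedge\dots\wedge\epsilon_{i_k}=v_I,\qquad I=\{i_1<\dots<i_k\}.
\end{equation}
An operator $A$ then gives two further operators on $W_k$, which depend only on
the restriction of $A$ to $W_1$:
\begin{align*}
(\ext A)(w_1\wedge\dots\wedge w_k)&=Aw_1\wedge\dots\wedge Aw_k,\\
(\Der A)(w_1\wedge\dots\wedge w_k)&=
\sum_{j=1}^kw_1\wedge\dots\wedge Aw_j\wedge\dots\wedge w_k.
\end{align*}
The map $\ext$ is multiplicative, the map $\Der$ is linear, and $\Der1=k$.

\begin{thm}\label{operators}
The following identities hold on $W_k$:
\begin{align}
\ext K_a(\bm z;\tp)&=p_2^{k-1}K_a(\bm z;\bm p),\qquad a=1,\dots,n,\label{idK}\\
\Der X_1\bigl(\bm z;(-1)^{k-1}y\bigr)&=X_1(\bm z;y),\label{idX1}\\
\Der X_2\bigl(\bm z;(-1)^{k-1}y\bigr)&=X_2(\bm z;y)+(k-1)Z.\label{idX2}
\end{align}
\end{thm}

\subsection{The elementary factors}
The proof of the theorem rests on the next lemma.

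\begin{lem}\label{signs}
The following identities hold on $W_k$:
\begin{enumerate}
\item $\Der Q_{a,b}=Q_{a,b}$ if $|a-b|\leq1$, and
$\Der Q_{n,1}=(-1)^{k-1}Q_{n,1}$;
\item $\ext B_j(u)=B_j(u)$;
\item $\ext C(\tp)=p_2^{k-1}C(\bm p)$.
\end{enumerate}
\end{lem}

\begin{proof}
Apply each operator to the monomial \eqref{theta}.

(1) The operator $\Der Q_{a,b}$ replaces the factor $\epsilon_b$ by $\epsilon_a$,
and gives zero exactly when $Q_{a,b}v_I=0$. Suppose the result is not zero. If
$|a-b|\leq1$, the indices are still increasing. If $(a,b)=(n,1)$, they become
increasing once $\epsilon_n$ is moved past the other $k-1$ factors.

(2) On $W_1$, the operator $B_j(u)$ sends $\epsilon_j$ to
$\epsilon_j+u\epsilon_{j+1}$ and fixes the other basis vectors. Hence
$\ext B_j(u)=1+u\,\Der Q_{j+1,j}$, which equals $B_j(u)$ by (1).

(3) Let $I+1$ be the translate of $I$ modulo $n$. On $W_1$, the operator $C(\tp)$
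acts by $\epsilon_i\mapsto p_2\epsilon_{i+1}$ for $i<n$, and by
$\epsilon_n\mapsto(-1)^{k-1}p_1\epsilon_1$. If $n\notin I$, then
$C(\bm p)v_I=p_2v_{I+1}$ and $\ext C(\tp)v_I=p_2^kv_{I+1}$. If $n\in I$, then
$C(\bm p)v_I=p_1v_{I+1}$ and
\[
\ext C(\tp)v_I=(-1)^{k-1}p_1p_2^{k-1}\,
\epsilon_{i_1+1}\wedge\dots\wedge\epsilon_{i_{k-1}+1}\wedge\epsilon_1
=p_1p_2^{k-1}v_{I+1}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{operators}]
To obtain \eqref{idK}, write \eqref{word} at $\tp$ and apply $\ext$ to each
factor, using parts (2) and (3) of Lemma \ref{signs}. To obtain \eqref{idX1},
apply $\Der$ to each summand in \eqref{dynop}, using part (1). Then \eqref{idX2}
follows from $X_2=Z-X_1$ and $\Der Z=kZ$.
\end{proof}

\begin{example}
Let $n=3$, $k=2$, $a=2$, and put $u=z_2-z_3$, $w=z_2-z_1+\kappa$. Then
$K_2=B_1(w)C(\bm p)B_2(u)$. In the lexicographic bases,
\[
K_2|_{W_1}=\begin{pmatrix}0&p_1u&p_1\\p_2&p_1uw&p_1w\\0&p_2&0\end{pmatrix},
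\qquad
K_2|_{W_2}=\begin{pmatrix}p_1u&p_1&0\\0&0&p_1\\p_2&0&p_1w\end{pmatrix}.
\]
After $p_1\mapsto-p_1$, the $2\times2$ minors of the first matrix are $p_2$ times
the entries of the second.\qetr
\end{example}

\section{The qDE and qKZ equations of Grassmannians}\label{sec4}

\subsection{Schubert classes and stable envelopes}
Let $E_1$ and $E_2$ be the tautological and quotient bundles on $G(k,n)$, and let
$z_1,\dots,z_n$ be the equivariant Chern roots of $\C^n$. Thus
$c_1^T(E_1)+c_1^T(E_2)=Z$. Let $L_i\subseteq\C^n$ be the span of the first $i$
coordinate vectors. For $I=\{i_1<\dots<i_k\}$, the Schubert variety
\[
\Omega_I=\{F\in G(k,n):\ \dim(F\cap L_{i_j})\geq j,\quad j=1,\dots,k\}
\]
has codimension $d(I)=\sum_j(n-k+j-i_j)$. The equivariant classes
$\sigma_I=[\Omega_I]$ form a basis of $H^\bullet_T(G(k,n),\C)$ over $\C[\bm z]$,
see \cite{AF}. The {\it stable envelope basis} is
\[
\Stab_I=(-1)^{d(I)}\sigma_I.
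\]
In \cite{TV23,CV25} the same classes are written as double Schubert polynomials,
which represent them by the equivariant Giambelli formula \cite{AF}.

Let $H_{k,n}$ be the bundle over the $(\bm z;\bm p)$-space whose fiber at
$(\bm z_o;\bm p_o)$ is $H^\bullet_T(G(k,n),\C)/\langle\bm z-\bm z_o\rangle$. We
trivialize it, with fiber $W_k$, by $\Stab_I\leftrightarrow v_I$. The
{\it Satake identification} of \cite{CV25} is the isomorphism
\[
\vartheta\colon\ext H_{1,n}\to H_{k,n},\qquad
\Stab_{\{i_1\}}\wedge\dots\wedge\Stab_{\{i_k\}}\mapsto\Stab_I.
\]
In our trivializations it is the identification \eqref{theta}.

\subsection{Quantum multiplication}
Let $*_q$ be the small equivariant quantum product.

\begin{thm}[Equivariant quantum Pieri rule {\cite[Section 1.1]{Mih06}}]\label{pieri}
We have
\[
c_1^T(E_1)*_q\sigma_I=\Bigl(\sum_{i\in I}z_i\Bigr)\sigma_I
-\sum_{\substack{i\in I,\ i>1\\ i-1\notin I}}\sigma_{(I\setminus\{i\})\cup\{i-1\}}
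-q\,\sigma_{(I\setminus\{1\})\cup\{n\}},
\]
where the last term is present only if $1\in I$ and $n\notin I$.\qed
\end{thm}

In the notation of \cite{Mih06}, the set $I$ corresponds to the partition with
parts $\lambda_j=n-k+j-i_j$, the equivariant parameters are $T_a=-z_a$, and the
Schubert divisor class is $z_{n-k+1}+\dots+z_n-c_1^T(E_1)$. For $k=n$ the formula
is trivial.

\begin{cor}\label{matrix}
For $i=1,2$, the operator $c_1^T(E_i)*_q$ acts in the stable envelope basis as
$X_i(\bm z;(-1)^nq)$.
\end{cor}

\begin{proof}
Replacing an element of $I$ by its predecessor raises $d(I)$ by $1$, and
replacing $1$ by $n$ lowers it by $n-1$. Multiplying the formula of Theorem
\ref{pieri} by $(-1)^{d(I)}$ therefore gives \eqref{dynop} for $i=1$. The case
$i=2$ follows from $c_1^T(E_2)=Z-c_1^T(E_1)$.
\end{proof}

\subsection{The two joint systems}
Fix a sign $\varepsilon=\pm1$ and put $q=\varepsilon p_2/p_1$, see Remark
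\ref{sign}. Let $\Sh_a$ be the shift $z_a\mapsto z_a+\kappa$. Let
$K^H_a(\bm z;\bm p)$ be the map from the fiber of $H_{k,n}$ at $\bm z$ to the
fiber at the shifted point that is given by $K_a(\bm z;\bm p)|_{W_k}$ in the
stable envelope bases. The {\it joint system of qDE and qKZ equations} for a
section $g$ of $H_{k,n}$ is
\begin{equation}\label{sysG}
\begin{aligned}
\kappa p_i\frac{\partial g}{\partial p_i}&=c_1^T(E_i)*_qg,&&i=1,2,\\
\Sh_ag&=K_a^H(\bm z;\bm p)\,g,&&a=1,\dots,n.
\end{aligned}
\end{equation}
We mark the objects attached to $\Pb^{n-1}=G(1,n)$ by $\Pb$. The {\it exterior
power system}, for a section $f$ of $\ext H_{1,n}$, is
\begin{equation}\label{sysP}
\begin{aligned}
\kappa p_i\frac{\partial f}{\partial p_i}&=
\Der\bigl(c_1^T(E_i^\Pb)*_{(-1)^{k-1}q}\bigr)f,&&i=1,2,\\
\Sh_af&=\bigl(\ext K_a^{H,\Pb}(\bm z;\tp)\bigr)f,&&a=1,\dots,n.
\end{aligned}
\end{equation}
In \cite{CV25} the difference equations are multiplied by the inverses of their
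coefficients. The two forms are equivalent by Lemma \ref{factor}.

\begin{rem}\label{sign}
In \cite{CV25} the quantum parameter is written $q=p_2/p_1$. With the
normalization of Theorem \ref{pieri}, it is the choice $\varepsilon=(-1)^n$ that
turns the qDE into the dynamical equations, whose compatibility with the qKZ
equations is proved in \cite{TV23}. Our proof does not use compatibility, and it
covers both signs.
\end{rem}

\subsection{The gauge equivalence}
Recall the function $G$ from \eqref{notation}.

\begin{thm}[Cotti--Varchenko \cite{CV25}]\label{main}
Under the Satake identification, the systems \eqref{sysG} and \eqref{sysP} are
gauge equivalent: a section $f$ of $\ext H_{1,n}$ solves \eqref{sysP} if and only
if $g=G\cdot\vartheta f$ solves \eqref{sysG}.
\end{thm}

\begin{proof}
Use the stable envelope trivializations, so that $f$ and $g=Gf$ take values in
$W_k$. Write $X_i=X_i(\bm z;(-1)^nq)$ and $K_a=K_a(\bm z;\bm p)$. By Corollary
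\ref{matrix}, the system \eqref{sysG} reads
\[
\kappa p_1\frac{\partial g}{\partial p_1}=X_1g,\qquad
\kappa p_2\frac{\partial g}{\partial p_2}=X_2g,\qquad \Sh_ag=K_ag.
\]
By Corollary \ref{matrix} for $\Pb^{n-1}$ and Theorem \ref{operators}, the system
\eqref{sysP} reads
\[
\kappa p_1\frac{\partial f}{\partial p_1}=X_1f,\qquad
\kappa p_2\frac{\partial f}{\partial p_2}=\bigl(X_2+(k-1)Z\bigr)f,\qquad
\Sh_af=p_2^{k-1}K_af.
\]
The scalar function $G$ never vanishes, and
\[
\frac{\partial G}{\partial p_1}=0,\qquad
\kappa p_2\frac{\partial G}{\partial p_2}=(1-k)Z\,G,\qquad
\Sh_aG=p_2^{1-k}G.
\]
Hence the substitution $g=Gf$ turns the first system into the second.
\end{proof}

\begin{cor}
Let $f_1,\dots,f_k$ solve the joint system of $\Pb^{n-1}$, and fix a
determination of $\arg(-1)$. Then
\[
G\cdot\vartheta\bigl(f_1(\bm z;\tp)\wedge\dots\wedge f_k(\bm z;\tp)\bigr)
\]
solves the joint system of $G(k,n)$.
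\end{cor}

\begin{proof}
The substitution $\bm p\mapsto\tp$ preserves the operators
$p_i\,\partial/\partial p_i$ and multiplies $q$ by $(-1)^{k-1}$. So the wedge
product solves the differential equations in \eqref{sysP} by the Leibniz rule.
It solves the difference equations because $\Sh_a$ acts on each factor. Now apply
Theorem \ref{main}.
\end{proof}

\end{document}
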